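\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{nonumberthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\T}{\overline{T}{}}
\newcommand{\SC}{\overline{S}}
\newcommand{\gahat}{\widehat\Gamma}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Face}{Face}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}

\begin{document}
\title[McKay Quiver Moduli and Flow Polyhedra]
{A Short Proof of the Toric Description of McKay Quiver Moduli}
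\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finite abelian group acting linearly on $\C^n$, and let
$X_\zeta$ be the representation moduli of its McKay quiver. Sardo Infirri
stated that $X_\zeta$ is the toric variety of a projected flow polyhedron
$C_\zeta$, and classified the faces of $C_\zeta$.

The first statement is false as printed. Its correct form, due to Craw,
Maclagan and Thomas, identifies the toric variety with the normalisation of
one component of $X_\zeta$. A short proof of this is given, for all $\Gamma$
and all $\zeta$. It rests on the fact that commuting matrices have a common
eigenvector.

The classification of faces is then obtained, for any quiver and any
projection, from a single flow of maximal support. For non-generic $\zeta$ one
of the original definitions has to be amended.

Three examples, checked by hand, show that each correction is needed even for
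cyclic groups acting freely outside the origin.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The subject of this note is the family of moduli spaces $X_\zeta$ attached to
an abelian quotient singularity $\C^n/\Gamma$, together with the polyhedra
which describe them.

\subsection{Background}

Kronheimer~\cite{Kr} obtained the minimal resolutions of the Kleinian
singularities as quotients of spaces of commuting matrices. Sardo
Infirri~\cite{SI,SI2} extended the construction to all dimensions and
identified its output with the representation moduli $X_\zeta$ of the McKay
quiver. The main theorem of~\cite{SI}, for a cyclic group acting freely outside
the origin, has two parts.
\begin{itemize}
\item $X_\zeta$ is the toric variety $\T^{\Pi,C_\zeta}$, where $C_\zeta$ is a
projection of the polyhedron of non-negative flows with demand $\zeta$
\cite[Thms.~5.4 and~5.5]{SI}.
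\item The faces of $C_\zeta$ correspond to the closures of the supports of
these flows \cite[Thms.~7.3 and~7.4]{SI}.
\end{itemize}

Craw, Maclagan and Thomas showed that the first part fails in
general~\cite{CMT2}, and proved the statement which replaces it~\cite{CMT1}:
there is a distinguished \emph{coherent component} of $X_\zeta$, whose
normalisation is $\T^{\Pi,C_\zeta}$. They state the component assertion for
generic $\zeta$. Theirs is the closest earlier proof, and the simplest that I
know of. Later accounts such as~\cite[\S2]{Y} refer to it.

Both \cite{SI} and \cite{CMT1} depend on showing that the commutation relations
generate a certain lattice of flows. Both do this by writing a flow as one
closed path and reordering its steps. In \cite[Lemmas~3.6--3.9]{CMT1} this
takes a four-case exchange lemma and an induction on length; a saturation
argument for binomial ideals then produces the component. For brane tilings the
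analogous lattice is studied through the homology of a real
torus~\cite{Mo}, and the cubical cell structure on $\R^n/\Pi$ could be used in
the same way here.

\subsection{Main Results}

Neither part can be proved exactly as printed, because both have
counterexamples (Section~\ref{sec:examples}). The theorems below are the
corrected statements. They place no restriction on $\zeta$. The notation is
collected in Section~\ref{sec:notation}.

\subsubsection{Toric description of $X_\zeta$}

\begin{nonumberthm}[cf.\ Theorem~\ref{thm:toric}]
For every finite abelian $\Gamma$ and every $\zeta$, the toric variety
$\T^{\Pi,C_\zeta}$ is the normalisation of an irreducible component of
$X_\zeta$. It is isomorphic to $X_\zeta$ if and only if $X_\zeta$ is integral
and normal.
\end{nonumberthm}

The isomorphism claimed in~\cite{SI} therefore holds whenever its left-hand
side is a normal variety, which is the most that could be true.

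\subsubsection{Generalised transportation problem}

\begin{nonumberthm}[cf.\ Theorem~\ref{thm:faces}]
For every quiver, every projection $\pi$ and every $\zeta$, the $k$-dimensional
faces of $C_\zeta$ correspond bijectively to the closures $\SC$ of the supports
$S$ of rank $k$. The tangent cone at the face given by $S$ is
$\pi F_0(\SC)=\pi F_0(S)$.
\end{nonumberthm}

Here closure is defined by circulations of type zero, where \cite{SI} uses
single cycles of type zero. For rational $\pi$ and generic $\zeta$ the two
definitions agree (Proposition~\ref{prop:compare}), so the printed theorem is
then proved as it stands.

\subsection{Methods and Outline}

The proof of the first theorem has two steps.
\begin{enumerate}
\item A representation with no zero arrow defines $n$ commuting invertible
matrices. A common eigenvector is a change of basis after which all arrows of
the same type have the same value. This replaces the reordering of paths.
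\item The product $\delta$ of all the arrows is an invariant function, and
inverting it turns the coordinate ring into a group algebra. This gives the
component and its normalisation together, with no saturation argument and no
analysis of stability.
\end{enumerate}
The proof of the second theorem uses only convexity. It needs neither a
decomposition of flows nor linear programming duality.

Section~\ref{sec:toric} proves the first theorem, granted an exact sequence.
The second is stated in Section~\ref{sec:gtp} and proved in
Section~\ref{sec:proofs}. The exact sequence is established in
Section~\ref{sec:exact}, and the counterexamples occupy
Section~\ref{sec:examples}.

No result of \cite{SI,CMT1,CMT2} is used. From toric geometry we need only that
the lattice points of a rational polyhedral cone form a finitely generated
semigroup whose algebra is a normal domain \cite[\S\S1.2--1.3]{CLS}.

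\subsection{Attributions}

The statements proved here belong, in substance, to \cite{SI} and~\cite{CMT1};
what is offered is the proof. Common eigenvectors were used to identify $X_0$
with $\C^n/\Gamma$ in \cite{Kr,SI2}, and the argument of
Section~\ref{sec:exact} applies that idea to the lattice of flows.
Identity~\eqref{eq:cone} and the idea of enlarging the support of a flow occur
in \cite[\S9]{SI}. Pulling faces back along a projection is standard
\cite[Lecture~7]{Z}. A dual description of the supports, by linear programming,
is given in \cite[Thm.~1.3]{CMT1}. Reducible and non-normal examples first
appeared in~\cite{CMT2}.

\section{Summary of Notation}
\label{sec:notation}

\subsection{Flows}

Let $\cQ$ be a finite quiver with vertices $\cQ_0$ and arrows $\cQ_1$, and let
$\pi\colon\R^{\cQ_1}\to\R^n$ be a linear map.
\begin{description}
\item[$\chi_a$, $\chi_v$] The standard bases of $\R^{\cQ_1}$ and $\R^{\cQ_0}$.
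\item[$\partial$] The linear map with $\partial\chi_a=\chi_{v'}-\chi_v$ for an
arrow $a\colon v\to v'$. A \emph{circulation} is a flow in $\ker\partial$, and
the \emph{type} of a flow $f$ is $\pi f$.
\item[$F_\zeta$, $C_\zeta$] $F_\zeta=\{f\ge0:\partial f=\zeta\}$ and
$C_\zeta=\pi F_\zeta$.
\item[$F_0(S)$, $Z_0(S)$] The circulations which are non-negative
(respectively, zero) outside the subset $S\subseteq\cQ_1$.
\item[$\Lambda^{0,0}$] The vectors in $\Z^{\cQ_0}$ with sum zero. It equals
$\partial\Z^{\cQ_1}$ when $\cQ$ is connected.
\end{description}
A vector $\zeta$ is \emph{generic} if its sum over every non-empty proper
subset of $\cQ_0$ is non-zero. Faces of polyhedra are non-empty. The
\emph{tangent cone} of $P$ at a face is $\R_+(P-x)$, for any $x$ in the
relative interior of that face.

\subsection{The McKay Quiver}

Let $\Gamma\subset(\C^*)^n$ be a finite group of order $r$. Its coordinate
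characters $w_1,\dots,w_n$ generate the character group $\gahat$, which is
written additively.
\begin{description}
\item[$\cQ$] The connected quiver with vertex set $\gahat$ and arrows
$a_v^i\colon v\to v-w_i$. Write $\chi_v^i$ for $\chi_{a_v^i}$, and put
$\pi\chi_v^i=e_i$.
\item[$\Pi$] The lattice $\{m\in\Z^n:\sum m_iw_i=0\}$.
\item[$A$] The coordinate ring of the space of representations,
\[
A=\C[z_v^i]\big/\bigl(z_v^iz_{v-w_i}^j-z_v^jz_{v-w_j}^i\bigr),
\]
graded by $\deg z^f=\partial f\in\Lambda^{0,0}$.
\item[$X_\zeta$] For $\zeta\in\Lambda^{0,0}$ and any $\Lambda^{0,0}$-graded
ring $B$, put $B^{(\zeta)}=\bigoplus_{k\ge0}B_{k\zeta}$, graded by $k$. The GIT
quotient of $\Spec B$ at $\zeta$ is $\Proj B^{(\zeta)}$. In particular
$X_\zeta=\Proj A^{(\zeta)}$.
\item[$\delta$] The product of all the $z_v^i$. It has degree zero, because $n$
arrows enter and $n$ arrows leave each vertex.
\item[$\Lambda$] The quotient of $\Z^{\cQ_1}$ by the elements
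$\chi_v^i+\chi_{v-w_i}^j-\chi_v^j-\chi_{v-w_j}^i$. Both $\pi$ and $\partial$
descend to it.
\item[$C$] The image of $\R_+^{\cQ_1}$ in $\Lambda\otimes\R$.
\item[$\T^{\Pi,P}$] The toric variety
$\Proj\C[\widetilde P\cap(\Z\times\Pi)]$, where $\widetilde P$ is the closure
of the cone over $\{1\}\times P$.
\end{description}

\section{Toric Description of the Moduli}
\label{sec:toric}

Everything in this section follows from the next lemma, which is proved in
Section~\ref{sec:exact}.

\begin{lemma}
\label{lemma:exact}
The map $\pi\times\partial\colon\Lambda\to\Z^n\times\Lambda^{0,0}$ is
injective, with image
\[
\Bigl\{(m,\eta):\ \sum_i m_iw_i+\sum_v\eta(v)\,v=0\ \text{ in }\gahat\Bigr\}.
\]
\end{lemma}

In particular $\Lambda$ is a lattice. Put $B=\C[C\cap\Lambda]$, graded by
$\partial$, and let $\varphi\colon A\to B$ send $z^f$ to the monomial given by
the class of $f$.

\begin{thm}
\label{thm:toric}
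Let $\zeta\in\Lambda^{0,0}$.
\begin{enumerate}
\item The GIT quotient of the toric variety $\Spec B$ at $\zeta$ is
$\T^{\Pi,C_\zeta}$.
\item The map $\varphi$ induces a finite morphism
$\nu\colon\T^{\Pi,C_\zeta}\to X_\zeta$, which is an isomorphism over
$\{\delta\neq0\}$. Its image is an irreducible component $Y_\zeta$ of
$X_\zeta$, and $\nu$ is the normalisation of $Y_\zeta$.
\item $X_\zeta\cong\T^{\Pi,C_\zeta}$ if and only if $X_\zeta$ is integral and
normal. The same holds with $X_\zeta$ replaced by its reduced scheme.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Replacing $\zeta$ by $r\zeta$ replaces each graded ring by a Veronese
subring and changes no $\Proj$. We may therefore assume that
$\sum\zeta(v)v=0$. By Lemma~\ref{lemma:exact}, the monomials of $B^{(\zeta)}$
are then the points of $\Z\times\Pi$ in the rational polyhedral cone
\[
K=\{(k,\pi f):\ k\ge0,\ f\ge0,\ \partial f=k\zeta\}.
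\]
The slice of $K$ at $k=1$ is $C_\zeta$. It is non-empty, since any solution of
$\partial f=\zeta$ becomes non-negative after adding a large constant flow.
Hence $K=\widetilde{C_\zeta}$, and $\Proj B^{(\zeta)}=\T^{\Pi,C_\zeta}$.

(2) The ring $B^{(\zeta)}$ is a finitely generated normal domain. Every point
of $C\cap\Lambda$ is a non-negative rational combination of arrows, so every
monomial of $B^{(\zeta)}$ has a power in $\varphi(A^{(\zeta)})$. Thus $\nu$ is
everywhere defined and finite.

Inverting $\delta$ inverts every arrow, so
$A[\delta^{-1}]=\C[\Lambda]=B[\delta^{-1}]$. As $\delta$ has degree zero, $\nu$
is an isomorphism over the open set $U=\{\delta\ne0\}$. The preimage of $U$ is
dense in the normal variety $\T^{\Pi,C_\zeta}$. The image of $\nu$ is therefore
the closure of the irreducible open set $U$, which is a component, and $\nu$ is
finite and birational onto it.

(3) If $X_\zeta$, or its reduced scheme, is integral and normal, then it equals
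$Y_\zeta$ and is its own normalisation. The converse is clear.
\end{proof}

\begin{rmk}
The argument for (2), applied to $\Spec$ in place of $\Proj$, shows that
$\Spec B$ is the normalisation of a component of $\Spec A$. In
\cite[Prop.~5.3]{SI} these two schemes are identified, and this is the source
of the error there (see \cite[Rem.~3.11]{CMT1}). Since Lemma~\ref{lemma:exact}
concerns only abelian groups, the proof above works over any field.
\end{rmk}

\begin{rmk}
For $\Gamma\subset\SL(3)$ and generic $\zeta$, the space $X_\zeta$ is a
resolution of $\C^3/\Gamma$ \cite{BKR,CI}. Part (3) then gives the isomorphism
exactly as stated in~\cite{SI}.
\end{rmk}

\section{Generalised Transportation Problem}
\label{sec:gtp}

In this section and the next, $\cQ$ is any finite quiver, $\pi$ is any linear
map and $\zeta$ is any real vector.

\subsection{Closure}

\begin{dfn}
\label{dfn:closed}
A subset $S\subseteq\cQ_1$ is \emph{closed} if every $u\in F_0(S)$ with
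$\pi u=0$ vanishes outside $S$. Intersections of closed sets are closed, so
every $S$ lies in a smallest closed set $\SC$. The \emph{rank} of $S$ is
$\dim\pi Z_0(\SC)$, and $S\sim S'$ means that $S$ and $S'$ have the same
closure.
\end{dfn}

Let $\cC_\zeta^k$ be the set of supports of elements of $F_\zeta$ which have
rank $k$. The empty support is allowed.

The closure of~\cite{SI} is defined differently. A \emph{cycle} $c$ is a closed
walk in the underlying graph. Let $c^+$ and $c^-$ be the arrows it traverses
forwards and backwards, and let $\tilde\chi_c$ be the circulation which counts
traversals with sign. The condition imposed in~\cite{SI} is
\begin{equation}
\label{eq:cycle}
c^-\subseteq S\ \Longrightarrow\ c^+\subseteq S
\qquad\text{for all cycles $c$ with $\pi\tilde\chi_c=0$.}
\end{equation}
(The opposite implication follows on reversing $c$.) The next proposition
serves only to compare the two notions. A set of arrows is \emph{spanning} if
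it connects all the vertices.

\begin{prop}
\label{prop:compare}
Suppose that $\pi$ is rational.
\begin{enumerate}
\item A spanning set is closed if and only if it satisfies~\eqref{eq:cycle}.
For generic $\zeta$ the support of every $f\in F_\zeta$ is spanning, so its two
closures agree.
\item If $\cQ$ is connected and $c^\pm$ are read after cancellation, as the
sets where $\pm\tilde\chi_c>0$, then the two closures agree for every $S$.
\end{enumerate}
\end{prop}

\subsection{Statement of the Theorem}

\begin{thm}
\label{thm:faces}
For $f\in F_\zeta$ with support $S$, put
\[
\Face_\zeta(S)=C_\zeta\cap\bigl(\pi f+\pi Z_0(\SC)\bigr).
\]
This is the smallest face of $C_\zeta$ containing $\pi f$, and it depends only
on $\SC$. For each $k$, the map $\Face_\zeta$ induces a bijection from
$\cC^k_\zeta/\!\sim$ to the set of $k$-dimensional faces of $C_\zeta$. The
tangent cone of $C_\zeta$ at $\Face_\zeta(S)$ is $\pi F_0(\SC)=\pi F_0(S)$.
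\end{thm}

\subsection{Corollaries}

As in~\cite{SI}, a \emph{tree} is a set of arrows containing no simple cycle;
it need not be connected. Let $\cT_\zeta$ be the set of trees which are
supports of elements of $F_\zeta$, and let
$\cT^0_\zeta=\cT_\zeta\cap\cC^0_\zeta$.

\begin{cor}
\label{cor:trees}
\begin{enumerate}
\item For $f\in F_\zeta$, the point $\pi f$ is extreme in $C_\zeta$ if and only
if the closure of $\supp f$ contains no cycle of non-zero type.
\item The extreme points of $C_\zeta$ correspond bijectively to
$\cT^0_\zeta/\!\sim$. The tangent cone at the point given by $T$ is
$\pi F_0(T)$.
\item For the McKay quiver, the normal fan of $C_\zeta$ depends only
on~$\cT_\zeta$.
\end{enumerate}
\end{cor}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:faces}}

For $h\in F_\zeta$, the flow $h+\epsilon u$ lies in $F_\zeta$ for small
$\epsilon>0$ exactly when $\partial u=0$ and $u\ge0$ outside $\supp h$. That
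is,
\begin{equation}
\label{eq:cone}
\R_+(F_\zeta-h)=F_0(\supp h).
\end{equation}

Let $\Phi$ be the face of $C_\zeta$ with $\pi f$ in its relative interior. Let
$W$ be the union of the supports of the elements of $F_\zeta$ lying over
$\Phi$. Averaging $f$ with finitely many of these gives $g\in F_\zeta$ with
$\supp g=W$ and with $\pi g$ in the relative interior of $\Phi$. We claim that
\begin{equation}
\label{eq:W}
W=\SC.
\end{equation}

If $u\in F_0(W)$ and $\pi u=0$, then $g+\epsilon u$ is an element of $F_\zeta$
over $\Phi$, so $u$ vanishes outside $W$. Thus $W$ is closed, and
$\SC\subseteq W$. Conversely, since $\pi f$ is relatively interior to $\Phi$,
there are $g'\in F_\zeta$ and $0<\lambda<1$ such that
\[
u=\lambda g+(1-\lambda)g'-f
\]
has type zero. This $u$ lies in $F_0(S)\subseteq F_0(\SC)$, so it vanishes
outside $\SC$. It is positive on $W\setminus S$. Hence $W\subseteq\SC$, which
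proves~\eqref{eq:W}.

Any two elements of $F_\zeta$ over $\Phi$ differ by an element of $Z_0(W)$. In
the other direction, if $u\in Z_0(W)$ then $g\pm\epsilon u\in F_\zeta$, and
both flows lie over $\Phi$ because $\Phi$ is a face. The affine hull of $\Phi$
is therefore $\pi f+\pi Z_0(\SC)$. It follows that $\Phi=\Face_\zeta(S)$ and
that $\dim\Phi$ is the rank of $S$.

Two elements of $F_\zeta$ whose supports have closure $\SC$ differ by an
element of $Z_0(\SC)$, so $\SC$ determines $\Phi$. By~\eqref{eq:W}, $\Phi$
determines $\SC$. Every face arises, from any flow over its relative interior.
This gives the bijection. Finally, applying $\pi$ to~\eqref{eq:cone} with $h=g$
and with $h=f$ gives the two expressions for the tangent cone.\qed

\subsection{Proof of Corollary~\ref{cor:trees}}

Part (1) is the case $k=0$, because $Z_0(\SC)$ is spanned by the flows
$\tilde\chi_c$ of the cycles in $\SC$.

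For (2), choose $f$ of minimal support over a given extreme point. A simple
cycle $c$ in $\supp f$ would have type zero by (1). Adding a suitable multiple
of $\tilde\chi_c$ to $f$ would then shrink the support. So $\supp f$ is a tree,
and Theorem~\ref{thm:faces} applies.

For (3), note that $C_\zeta\subseteq\R^n_+$ contains no line. Its normal fan is
therefore determined by the tangent cones at its extreme points, which are
listed in (2).\qed

\subsection{Proof of Proposition~\ref{prop:compare}}

Let $S$ be closed, and let $c$ be a cycle of type zero with $c^-\subseteq S$.
Then $\tilde\chi_c$ lies in $F_0(S)$ and is positive on $c^+\setminus S$. So
$c^+\subseteq S$, under either reading of $c^\pm$.

Now let $S$ be spanning and satisfy~\eqref{eq:cycle}. The cone
$F_0(S)\cap\ker\pi$ is rational, so it is enough to show that each integral $u$
in it vanishes outside $S$. Form a directed graph from $|u(a)|$ copies of each
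arrow $a$, reversed when $u(a)<0$, together with two opposite copies of each
arrow of $S$. It is connected, and in-degree equals out-degree at every vertex,
so it has an Euler circuit $c$. We have
\[
\tilde\chi_c=u,\qquad c^-\subseteq S,\qquad \supp u\setminus S\subseteq c^+ .
\]
Immediate reversals, which \cite{SI} excludes, can be deleted without affecting
these properties. By~\eqref{eq:cycle}, $\supp u\subseteq S$. For (2), use the
same circuit with two opposite copies of every arrow of $\cQ$.

Lastly, $\zeta=\partial f$ sums to zero over each connected component of the
graph $(\cQ_0,\supp f)$. For generic $\zeta$ there is thus only one
component.\qed

\section{Exactness}
\label{sec:exact}

\begin{proof}[Proof of Lemma~\ref{lemma:exact}]
\emph{Injectivity.} A character $z\colon\Lambda\to\C^*$ is a family of non-zero
numbers $z_v^i$ satisfying the commutation relations. These relations say that
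the invertible operators on $\C^{\cQ_0}$ given by
\[
(\alpha_it)(v)=t(v-w_i)/z_v^i
\]
commute with each other. Let $t\neq0$ be a common eigenvector, with eigenvalues
$\lambda_i\neq0$. Then
\[
t(v-w_i)=\lambda_i\,z_v^i\,t(v).
\]
Since $\cQ$ is connected, $t$ vanishes nowhere. So
$z_v^i=\lambda_i^{-1}\,t(v-w_i)/t(v)$, that is,
\[
z^f=\lambda^{-\pi f}\,t^{\partial f}\qquad\text{for all }f\in\Z^{\cQ_1}.
\]
Every character of $\Lambda$ is therefore trivial on the kernel of
$\pi\times\partial$. Characters separate the points of a finitely generated
abelian group, so this kernel is zero.

\emph{The image.} The image of each arrow satisfies the stated equation, as
$w_i+(v-w_i)-v=0$. Conversely, let $(m,\eta)$ satisfy it. After subtracting the
image of an integral flow $f$ with $\partial f=\eta$, we may assume that
$\eta=0$, so that $m\in\Pi$. Starting from any vertex, take $|m_i|$ steps along
arrows of type $i$ for each $i$, forwards or backwards according to the sign of
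$m_i$. This walk closes up, and its flow maps to $(m,0)$.
\end{proof}

\section{Examples}
\label{sec:examples}

The symbol $\frac1r(w_1,\dots,w_n)$ denotes the cyclic group of order $r$ with
these weights. All three groups below act freely outside the origin, so they
satisfy the hypotheses of~\cite{SI}. None of the proofs above depends on this
section.

\subsection{The action $\frac14(1,1,3)$: $X_\zeta$ can be reducible}

Take the generic vector $\zeta=(\zeta(0),\dots,\zeta(3))=(1,-2,3,-2)$. Let $E$
be the set of six arrows leaving odd vertices. No two of them compose, so
setting the other six variables to zero kills all the relations. Hence
$X_\zeta$ has a closed subvariety which is the toric variety of the polytope of
flows in $F_\zeta$ supported in $E$.

This polytope contains a flow which is positive on all of $E$: send $\frac12$
to vertex $0$ and $\frac32$ to vertex $2$ from each odd vertex, sharing equally
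between parallel arrows. As $E$ is spanning, the polytope has dimension
$6-3=3$. So $X_\zeta$ contains a threefold on which $\delta=0$. It cannot lie
in the threefold $Y_\zeta$, and $X_\zeta$ is reducible.

\subsection{The action $\frac1{79}(10,11,13,14)$: $Y_\zeta$ can be non-normal}

Take $\zeta=\chi_0-\chi_{33}+\chi_{34}-\chi_{73}$, and put
\[
\ell(m)=10m_1+11m_2+13m_3+14m_4 .
\]
Draw $a_v^i$ as the arc $[v-w_i,v]$ on the circle $\R/79\Z$. Let
$f\in\N^{\cQ_1}$ satisfy $\partial f=k\zeta$ with $k\ge0$. The total flow
passing over a point of the circle jumps by $k\zeta(v)$ at each integer $v$. It
is therefore $k+b$ on the arcs $(0,33)$ and $(34,73)$ and $b$ on the two
remaining arcs, for some constant $b\geq0$. Integrating gives
$\ell(\pi f)=72k+79b$.

If $b=0$, then $f$ is a sum of $k$ directed paths from $33$ to $0$ and $k$ from
$73$ to $34$, each staying inside its own arc. Their types are solutions in
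$\N^4$ of $\ell=33$ and $\ell=39$, and these are
\[
\ell=33:\ (0,3,0,0),\ (2,0,1,0);\qquad
\ell=39:\ (0,0,3,0),\ (0,1,0,2).
\]
Put $m_0=(0,3,3,0)$, $p=(2,-3,1,0)$ and $q=(0,1,-3,2)$.

The variety $Y_\zeta$ is $\Proj\varphi(A^{(\zeta)})$. Its affine chart where
the degree one monomial of type $m_0$ is non-zero is $\Spec\C[\Sigma]$, where
\[
\Sigma=\{\pi f-km_0:\ k\ge0,\ f\in\N^{\cQ_1},\ \partial f=k\zeta\}.
\]
By the above, $\Sigma\cap\ker\ell=\N p+\N q$. The vector
$\frac12(p+q)=(1,-1,-1,1)$ lies in $\Pi$, so it defines a rational function on
$Y_\zeta$ by Theorem~\ref{thm:toric}. This function is not in $\C[\Sigma]$, but
its square is. So $Y_\zeta$ is not normal.

\subsection{The action $\frac14(1,1)$: single cycles do not suffice}

Take $\zeta=(1,-1,1,-1)$ and $f=\chi_1^1+\chi_3^2$, with support
$S=\{a_1^1,a_3^2\}$. The flows $\chi_1^i+\chi_3^i$ for $i=1,2$ also lie in
$F_\zeta$. Thus $\pi f=(1,1)$ is the midpoint of the points $(2,0)$ and $(0,2)$
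of $C_\zeta$, and is not extreme.

Nevertheless $S$ contains no cycle and satisfies~\eqref{eq:cycle}. To see this,
let $c$ have type zero, with $c^-\subseteq S$. The quiver consists of four
pairs of parallel arrows arranged in a circle. A closed walk has the same net
flow through each pair, and for $c$ this is zero. The two pairs which miss $S$
are never traversed backwards, and hence not at all. So $c$ stays within one
pair. The arrow of that pair outside $S$ is never traversed backwards, and
since $c$ has type zero it is never traversed forwards. Hence
$c^+\subseteq S$.

With the closure defined by~\eqref{eq:cycle}, Theorems~7.3 and~7.4
of~\cite{SI} would therefore make $(1,1)$ an extreme point. The gap is in
\cite[Lemma~9.9]{SI}: the cycles into which a circulation of type zero
decomposes need not have type zero themselves. Here
$\chi_1^2-\chi_1^1+\chi_3^1-\chi_3^2$ is such a circulation, and
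Definition~\ref{dfn:closed} takes it into account.

\end{document}
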